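\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\kk{{\Bbbk}}
\def\g{{\mathfrak g}}
\def\fa{{\mathfrak a}}
\def\fn{{\mathfrak n}}
\def\M{{\mathcal M}}
\def\e{{\epsilon}}
\def\bdot{{\bullet}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Hom{\operatorname{Hom}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\begin{document}

\title{Homology of the Goldman Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homology of the Goldman Lie algebra of an oriented surface vanishes over every homology class of loops that has a non-zero intersection number. In genus at least two, the remaining homology is infinite dimensional in every positive degree. We also show that every ideal is graded, and that Dehn twists act locally unipotently on the homology.
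\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected oriented surface and $\kk$ a field of characteristic zero. Write $\g=\g(X)$ for the $\kk$-vector space whose basis is the set of free homotopy classes of loops in $X$. Goldman \cite{goldman} made it a Lie algebra by setting
$$
\{\alpha,\beta\}=\sum_{q\in\alpha\cap\beta}\e_q(\alpha,\beta)\,\alpha_q\beta_q
$$
for loops in general position. Here $\e_q$ is the sign of the crossing, and the product is that of loops based at $q$.

Let $W$ be the quotient of $H_1(X;\Z)$ by the radical of the intersection form. When $X$ is closed, $W=H_1(X;\Z)$. We call the image of a loop in $W$ its {\em weight}. Weights add under the bracket, so that both $\g$ and its Lie algebra homology $H_\bdot(\g)$ are graded by $W$.

The center of $\g$ was determined by Etingof \cite{etingof} and Kabiraj \cite{kabiraj}. Much less is known about its homology and its ideals. The existing results mainly concern the {\em homological} Goldman Lie algebra, the quotient in which homologous loops are identified. Toda classified the ideals of this quotient \cite{toda:ideals} and computed its second homology \cite{toda:h2}; see also \cite[\S8.4]{kk:survey}. For the torus the quotient is all of $\g$, and its derived algebra was computed by Tabing \cite{tabing}. Nguyen \cite{nguyen} constructed families of ideals of $\g$ for surfaces with boundary. Our first result applies to $\g$ itself, for every surface and in every degree.

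\begin{bigtheorem}
\label{thm:vanishing}
The homology $H_\bdot(\g)$ is concentrated in weight zero. A loop is a linear combination of Goldman brackets if and only if its weight is non-zero.
\end{bigtheorem}

For a closed surface, the first two homology groups of the homological Goldman Lie algebra are finite dimensional. This fails for $\g$.

\begin{bigtheorem}
\label{thm:infinite}
If $X$ has finite type and genus at least $2$, then $H_j(\g)$ is infinite dimensional for all $j\ge1$.
\end{bigtheorem}Mapping classes act on $\g$, and therefore on its homology. This action satisfies a monodromy theorem.

\begin{bigtheorem}
\label{thm:twists}
Every Dehn twist acts trivially on $H_1(\g)$ and locally unipotently on $H_\bdot(\g)$.
\end{bigtheorem}

Theorem~\ref{thm:vanishing} would be a standard fact \cite[\S1.5]{fuks} if the grading were defined by inner derivations. When $W\neq0$ it is not, as weight zero is central in the homological quotient. Instead, we show that the grading operators are {\em algebraic} over the inner derivations. The powers $\alpha^m$, $m\neq0$, of a simple closed curve act on loops as signed power sums. The missing $0$th power sum is the intersection number with $\alpha$, and it is tied to the others by the vanishing of Toeplitz determinants.

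\subsection{Ideals and invariant forms}

The same determinants give information about ideals. Let $\fa$ be the subalgebra of $\g$ generated by the loops of non-zero weight.

\begin{bigtheorem}
\label{thm:ideals}
Every ideal of $\g$ is graded by weight. The subalgebra $\fa$ is a perfect ideal which acts by zero in every finite dimensional representation of $\g$. If $X$ has finite type and genus at least $2$, then $H_2(\fa)$ is infinite dimensional, so that $\fa$ is not finitely presented.
\end{bigtheorem}

The cocycles used to prove Theorem~\ref{thm:infinite} are built from invariant bilinear forms on $\g$, all of which are degenerate. There is also a non-degenerate one. For a non-trivial loop $\alpha$ in a hyperbolic surface, let $m(\alpha)$ be the largest $m$ for which $\alpha$ is an $m$th power. Set $m(1)=1$.

\begin{bigtheorem}
\label{thm:form}
Suppose that $X$ is compact and has negative Euler characteristic. Define $(\alpha,\beta)$ to be $m(\alpha)$ when $\beta=\alpha^{-1}$, and $0$ otherwise. This is a non-degenerate symmetric bilinear form on $\g$, and $(\{x,y\},z)=(x,\{y,z\})$ for all $x,y,z\in\g$.
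\end{bigtheorem}

\subsection{What is the homology in weight zero?}

In genus at least $2$, Theorems~\ref{thm:vanishing} and \ref{thm:infinite} determine the dimension of every weight space of every $H_j(\g)$, as $\g$ has countable dimension. They fall short of a complete description of the homology. We do not obtain a basis in weight zero, even for $H_1(\g)$, and we do not know whether the cocycles of Section~\ref{sec:cocycles} account for all of $H^1(\g)$. Likewise, Theorem~\ref{thm:ideals} is not a classification of the ideals.

\subsection{Outline}

The action of the powers of a simple closed curve is computed in Section~\ref{sec:twisting}, where the Toeplitz relations are derived. These are used in Section~\ref{sec:proofs} to prove Theorems~\ref{thm:vanishing} and \ref{thm:twists} and most of Theorem~\ref{thm:ideals}. In Section~\ref{sec:cocycles} we construct cocycles by integrating over moduli spaces of unitary local systems. They are evaluated on explicit cycles in Section~\ref{sec:cycles}, which proves Theorem~\ref{thm:infinite} and the last part of Theorem~\ref{thm:ideals}. The proof of Theorem~\ref{thm:form}, in Section~\ref{sec:form}, is independent of the rest of the paper.

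\section{Notation and Conventions}

The intersection form on $W$ is denoted by $\langle\ ,\ \rangle$. Smoothing the crossings of a loop shows that $W$ is generated by the classes of simple closed curves. So, for each non-zero $w\in W$, there is a simple closed curve $\alpha$ with $\langle\alpha,w\rangle\neq0$.

The weight $w$ part of a $W$-graded vector space $V$ is $V_w$. The map that takes a based loop to its free homotopy class, and its linear extension, are written $\gamma\mapsto|\gamma|$. We drop the bars when no confusion can arise.

The homology of a Lie algebra is that of its Chevalley--Eilenberg complex $\bigwedge^\bdot\g$. The adjoint action on this complex commutes with the differential. By Cartan's formula, every element of $\g$ acts by zero on $H_\bdot(\g)$.

By a {\em tensor module} we mean a subquotient of the $\g$-module $\bigoplus_{j\ge0}\g^{\otimes j}$. Each $\bigwedge^j\g$ is a tensor module.

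\section{Twisting Operators}
\label{sec:twisting}

Fix an oriented simple closed curve $\alpha$ in $X$. Its powers commute in $\g$. Consequently, the polynomial ring
$$
\Lambda=\kk[\,p_m : m\in\Z,\ m\neq0\,]
$$
acts on every $\g$-module, with $p_m$ acting as $\alpha^m/m$. Let $\Lambda^+$ be the ideal generated by the $p_m$. It acts by zero on $H_\bdot(\g)$.

\subsection{Laurent polynomials}

Let $\gamma=\gamma_1\otimes\dots\otimes\gamma_j$, where the $\gamma_i$ are loops in general position with respect to $\alpha$. Suppose that, altogether, they cross $\alpha$ at the points $q_1,\dots,q_r$. Let $\e_s$ be the sign of the crossing of $\alpha$ with $\gamma$ at $q_s$. If $\gamma$ has weight $w$, then
$$
\e_1+\dots+\e_r=\langle\alpha,w\rangle.
$$
For $n\in\Z^r$, let $\gamma(n)$ be obtained from $\gamma$ by inserting the loop $\alpha^{n_s}$ at $q_s$, for each $s$. Define a linear map
$$
\Phi:L:=\kk[t_1^{\pm1},\dots,t_r^{\pm1}]\to\g^{\otimes j},\qquad t^n\mapsto\gamma(n).
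$$
It takes $1$ to $\gamma$. Set
$$
P_m=\sum_{s=1}^r\e_st_s^m\quad(m\in\Z),\qquad B=\prod_{s=1}^rt_s^{\e_s}.
$$

\begin{lemma}
\label{lem:laurent}
For all $f\in L$ and $m\neq0$ we have $p_m\Phi(f)=\Phi(P_mf)$. One of the two Dehn twists about $\alpha$, which we denote by $b$, satisfies $b\,\Phi(f)=\Phi(Bf)$.
\end{lemma}

\begin{proof}
Push the inserted loops off $\alpha$. This gives a representative of $\gamma(n)$ that meets $\alpha$ only at the points $q_s$, with the signs $\e_s$. Represent $\alpha^m$ by a loop in a very thin collar of $\alpha$. It crosses $\gamma(n)$ exactly $|m|$ times near each $q_s$, each time with sign $\e_sm/|m|$. Surgery at any of these crossings adds $m$ to $n_s$. The first formula follows from this and the Leibniz rule. The Dehn twist of the appropriate handedness adds $\e_s$ to each $n_s$, which is the second formula.
\end{proof}

\subsection{Toeplitz relations}

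For $d\in\Z$, let $T(d)$ be the $\Z\times\Z$ matrix over $\Lambda$ whose diagonal entries are $d$ and whose $(i,k)$ entry is $p_{i-k}$ when $i\neq k$. Let $J_r(d)$ be the ideal of $\Lambda$ generated by the minors of $T(d)$ of size $r+1$. Note that $J_{r+1}(d)\subseteq J_r(d)$.

\begin{proposition}
\label{prop:toeplitz}
If $x\in\bigoplus_j\g^{\otimes j}$ has weight $w$, then $J_r(\langle\alpha,w\rangle)\,x=0$ for all sufficiently large $r$.
\end{proposition}

\begin{proof}
We may assume that $x$ is the tensor $\gamma$ considered above. Set $d=\langle\alpha,w\rangle$, so that $P_0=d$. The homomorphism $\Lambda\to L$ defined by $p_m\mapsto P_m$ takes the $(i,k)$ entry of $T(d)$ to
$$
P_{i-k}=\sum_{s=1}^r\e_s\,t_s^i\,t_s^{-k}.
$$
The image of $T(d)$ is thus a sum of $r$ matrices of rank one. Its minors of size $r+1$ vanish. Now apply Lemma~\ref{lem:laurent} with $f=1$.
\end{proof}

\begin{lemma}
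\label{lem:comaximal}
If $d\neq d'$, then $J_r(d)+J_r(d')=\Lambda$ for all $r$.
\end{lemma}

\begin{proof}
If not, both ideals lie in a maximal ideal. Over its residue field, which has characteristic zero, $T(d)$ and $T(d')$ have rank at most $r$. Their difference then has rank at most $2r$. This is impossible, as it is $d-d'$ times an infinite identity matrix.
\end{proof}

\begin{corollary}
\label{cor:graded}
Every $\g$-submodule of $\bigoplus_j\g^{\otimes j}$ is graded by weight. In particular, every tensor module is graded by weight.
\end{corollary}

\begin{proof}
Let $x$ be an element of the submodule. Write it as a finite sum $\sum_dx_d$, where $x_d$ collects the components whose weights $w$ satisfy $\langle\alpha,w\rangle=d$. Choose $r$ so large that $J_r(d)x_d=0$ for all $d$. By Lemma~\ref{lem:comaximal} and the Chinese Remainder Theorem, there are $e_d\in\Lambda$ with $e_dx=x_d$. So each $x_d$ lies in the submodule. Any two distinct weights are separated by some simple closed curve. Repeating the argument for finitely many curves therefore isolates each homogeneous component of $x$.
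\end{proof}

\begin{corollary}
\label{cor:unit}
Suppose that $x$ is an element of weight $w$ of a tensor module, that $\langle\alpha,w\rangle\neq0$, and that $\ell\ge1$. Then $x=ux$ for some $u$ in the ideal of $\Lambda$ generated by the $p_m$ with $\ell\mid m$. In particular, $u\in\Lambda^+$.
\end{corollary}

\begin{proof}
Set $d=\langle\alpha,w\rangle$. When $N$ is large, $x$ is annihilated by the principal minor of $T(d)$ whose rows and columns are indexed by $\ell,2\ell,\dots,N\ell$. This minor has the form $d^N(1-u)$, with $u$ as in the statement.
\end{proof}

\section{Vanishing, Monodromy and Ideals}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

Let $z\in\bigwedge^j\g$ be a cycle of weight $w\neq0$. Choose a simple closed curve $\alpha$ with $\langle\alpha,w\rangle\neq0$. By Corollary~\ref{cor:unit}, $z=uz$ with $u\in\Lambda^+$. Since $\Lambda^+$ acts by zero on homology, $z$ is a boundary. When $j=1$, this says that $\g_w\subseteq\{\g,\g\}$.

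For the converse, consider the linear form on $\g$ that takes the value $1$ on loops of weight zero and vanishes on all other loops. Suppose that two loops have weights $v$ and $w$. The value of the form on their bracket is $0$ when $v+w\neq0$, and is $\langle v,-v\rangle=0$ when $v+w=0$. So no loop of weight zero lies in $\{\g,\g\}$.
\qed

\subsection{Proof of Theorem~\ref{thm:twists}}

Let $b$ be the Dehn twist about $\alpha$ specified in Lemma~\ref{lem:laurent}. It suffices to treat $b$, as the other twist is its inverse. By Theorem~\ref{thm:vanishing}, we need only consider weight zero. So let $\gamma$ be a tensor of loops of total weight zero, and use the notation of Section~\ref{sec:twisting}. Then $\sum_s\e_s=0$. Set
$$
Q_\pm(z)=\prod_{\e_s=\pm1}(1-t_sz)\quad\text{and}\quad R(z)=Q_-(z)/Q_+(z).
$$
The polynomials $Q_+$ and $Q_-$ have the same degree. The expansions of $R$ at $0$ and at $\infty$ are
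\begin{equation}
\label{eqn:expansions}
\exp\Big(\sum_{m>0}\frac{P_m}{m}z^m\Big)
\quad\text{and}\quad
B^{-1}\exp\Big(\sum_{m>0}\frac{P_{-m}}{m}z^{-m}\Big).
\end{equation}

The first expansion shows that $Q_+\equiv Q_-$ modulo the ideal of $L$ generated by the $P_m$ with $m>0$. Comparing leading coefficients, we see that $B-1$ lies in this ideal. When $\gamma$ is a single loop, Lemma~\ref{lem:laurent} gives
$$
b\gamma-\gamma=\Phi(B-1)\in\sum_{m>0}\{\alpha^m,\g\}.
$$
Thus $b$ acts trivially on $H_1(\g)$.

In higher degrees we need a relation whose coefficients are chain maps. Since $b$ fixes $\alpha$, the commutative ring $A=\Lambda[b^{\pm1}]$ acts on $\bigwedge^\bdot\g$ by chain maps. Define $c_n\in A$ by
$$
\sum_{n\in\Z}c_nz^n=\exp\Big(\sum_{m>0}\frac{p_m}{m}z^m\Big)-b^{-1}\exp\Big(\sum_{m>0}\frac{p_{-m}}{m}z^{-m}\Big).
$$
Then $c_0=1-b^{-1}$, and $c_n\in\Lambda^+A$ when $n\neq0$. Set
$$
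D_N=\det(c_{i-k})_{0\le i,k<N}.
$$
Determinants of this kind occur as relations among supersymmetric Laurent polynomials; compare \cite{sergeev}.

Map $A$ to $L$ by $p_m\mapsto P_m$ and $b\mapsto B$. The series $\sum c_nz^n$ goes to the difference of the two expansions (\ref{eqn:expansions}). Each of these becomes $Q_-$ when it is multiplied by $Q_+$, so their difference is annihilated by $Q_+$. When $N>r$, the coefficients of $Q_+$ therefore form a non-zero vector in the kernel of the image of the matrix $(c_{i-k})$. As $L$ is a domain, $D_N$ maps to $0$. By Lemma~\ref{lem:laurent}, $D_N\gamma=0$.

It follows that each cycle of weight zero is annihilated by $D_N$ when $N$ is large. Since $D_N\equiv(1-b^{-1})^N$ modulo $\Lambda^+A$, its homology class is annihilated by $(1-b^{-1})^N$.
\qed

\subsection{Proof of the first two assertions of Theorem~\ref{thm:ideals}}

Ideals are graded by Corollary~\ref{cor:graded}. The subalgebra $\g_0$ normalizes the span of the loops of non-zero weight, and hence normalizes $\fa$. Since $\g=\g_0+\fa$, it follows that $\fa$ is an ideal.

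Suppose that $x\in\g_w$, where $w\neq0$. Choose $\alpha$ with $\langle\alpha,w\rangle\neq0$. For each $\ell\ge1$, Corollary~\ref{cor:unit} gives a finite expression
\begin{equation}
\label{eqn:brackets}
x=\sum_{m\neq0,\ \ell\mid m}\{\alpha^m,x_m\}.
\end{equation}
After taking homogeneous components, we may assume that $x_m$ has weight $w-m[\alpha]$. This weight is non-zero, as it has non-zero intersection number with $\alpha$. The weight of $\alpha^m$ is non-zero, as it has non-zero intersection number with $w$. So $x\in\{\fa,\fa\}$, and $\fa$ is perfect.

Finally, let $\fn$ be the kernel of a finite dimensional representation. It is graded and has finite codimension, so it contains all but finitely many weight spaces of $\g$. Since $W$ is torsion free, there is an $\ell$ such that $\alpha^m\in\fn$ whenever $|m|\ge\ell$. Equation (\ref{eqn:brackets}) then shows that $x\in\fn$. Thus $\fa\subseteq\fn$.
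\qed

\section{Unitary Local Systems and Cocycles}
\label{sec:cocycles}

In this section $X$ is closed and has genus $g\ge2$, and $\kk=\C$. Set $\pi=\pi_1(X)$. Let $\M_N$ be the space of conjugacy classes of irreducible representations $\rho:\pi\to U(N)$. Each $x\in\g$ defines a bounded function $\tr x$ on $\M_N$. We use two known facts.
\begin{enumerate}
\item The space $\M_N$ is a symplectic manifold whose complexified tangent space at $\rho$ is $H^1(\pi;\mathfrak{gl}_N)$, by \cite{goldman:symp}. When the symplectic form is suitably scaled, the Poisson bracket satisfies $\{\tr x,\tr y\}=\tr\{x,y\}$, by \cite[\S3]{goldman}.
\item The symplectic volume of $\M_N$ is finite \cite{witten,sengupta}. The cited results concern semi-simple groups. They apply because $\M_N$ is a finite quotient of the product of $U(1)^{2g}$ with the corresponding space for $SU(N)$.
\end{enumerate}
Let $\mu_N$ be the symplectic measure, normalized to have mass $1$. It is positive on non-empty open sets.

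\subsection{Integration by parts}

Since $\M_N$ is not compact when $N>1$, the following familiar formula needs an argument.

\begin{proposition}
\label{prop:parts}
If $x\in\g$ and $F$ is a polynomial in the functions $\tr y$, then
$$
\int_{\M_N}\{\tr x,F\}\,d\mu_N=0.
$$
\end{proposition}

\begin{proof}
By linearity, we may take $x=c\beta+\bar c\beta^{-1}$, where $\beta$ is a loop and $c\in\C$. Then $\tr x$ is real. It suffices to show that its Hamiltonian vector field is complete. For then its flow preserves the finite measure $\mu_N$. Since $F$ and $\{\tr x,F\}$ are bounded, we obtain the formula by differentiating under the integral.

Let $X'$ be the complement in $X$ of an open disk whose closure misses $\beta$. Base $\pi'=\pi_1(X')$ on the boundary, and let $\zeta$ be the boundary loop. Kawazumi and Kuno \cite[\S3]{kk:log} showed that each loop $\beta$ in $X'$ defines a derivation of $\C\pi'$ by
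$$
\sigma(\beta)\gamma=\sum_{q\in\beta\cap\gamma}\e_q(\beta,\gamma)\,\gamma_q'\,\beta_q\,\gamma_q'',
$$
where $\gamma=\gamma_q'\gamma_q''$ is the factorization of $\gamma$ at $q$. It satisfies $\sigma(\beta)\zeta=0$ and $|\sigma(\beta)\gamma|=\{\beta,|\gamma|\}$. Reversing $\beta$ changes the sign of each crossing, so that
$$
(\sigma(x)\gamma)\gamma^{-1}=\sum_q\e_q(\beta,\gamma)\,\gamma_q'\,(c\beta_q-\bar c\beta_q^{-1})\,(\gamma_q')^{-1}.
$$
Every unitary representation takes this element to a skew hermitian matrix. Consequently, there is a vector field $V$ on the compact manifold $\Hom(\pi',U(N))=U(N)^{2g}$ along which the derivative of $\rho(\gamma)$ is $\rho(\sigma(x)\gamma)$, for all $\gamma\in\pi'$.

The flow of $V$ commutes with conjugation, and so preserves stabilizers and irreducibility. It also preserves $\rho(\zeta)$. It therefore induces a complete flow on $\M_N$, whose generator takes $\tr y$ to $\tr\{x,y\}=\{\tr x,\tr y\}$.

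To identify this generator with the Hamiltonian vector field, we check that the functions $\tr y$ separate tangent vectors. A tangent vector at $\rho$ is represented by a derivation $\delta:\C\pi\to M_N(\C)$ along $\rho$. Suppose that $\tr\circ\,\delta=0$. If $\rho(a)=0$, then
$$
\tr\big(\delta(a)\rho(a')\big)=\tr\delta(aa')=0\quad\text{for all }a'\in\C\pi.
$$
Since $\rho:\C\pi\to M_N(\C)$ is surjective, $\delta(a)=0$. So $\delta$ descends to a derivation of $M_N(\C)$. All of these are inner, so that the tangent vector is zero.
\end{proof}

\subsection{Cocycles of degrees 1 and 2}

Define
$$
\tau_N(x)=\int_{\M_N}\tr x\,d\mu_N
\quad\text{and}\quad
B_N(x,y)=\int_{\M_N}\tr x\,\tr y\,d\mu_N.
$$
Integration of traces in the abelian case $N=1$ is discussed in \cite[\S8.4]{kk:survey}. Proposition~\ref{prop:parts} says that $\tau_N$ is a $1$-cocycle and that the symmetric form $B_N$ is invariant. Corollary~\ref{cor:unit}, applied to $\g\otimes\g$, then implies that $B_N(\g_v,\g_w)=0$ unless $v+w=0$.

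Fix a homomorphism $\xi:W\to\C$. Define a bilinear form $\omega_N$ on $\g$ by
$$
\omega_N(x,y)=\xi(w)B_N(x,y),\qquad x\in\g_w.
$$

\begin{lemma}
The form $\omega_N$ is a $2$-cocycle.
\end{lemma}

\begin{proof}
It is skew symmetric, as $B_N$ is symmetric and pairs $\g_w$ only with $\g_{-w}$. Suppose that $x,y,z$ have weights $u,v,w$. The number $B_N(\{x,y\},z)$ is unchanged by cyclic permutations of $x,y,z$. So
$$
\omega_N(\{x,y\},z)+\omega_N(\{y,z\},x)+\omega_N(\{z,x\},y)=2\xi(u+v+w)\,B_N(\{x,y\},z).
$$
The first factor on the right vanishes when $u+v+w=0$, and the second vanishes otherwise.
\end{proof}

\section{Proof of Theorem~\ref{thm:infinite}}
\label{sec:cycles}

The Lie algebras $\g$ and $\fa$ are defined over $\Q$, and homology commutes with extension of scalars. So we may assume that $\kk=\C$. Suppose first that $X$ is closed.

Write $X$ as the double of a compact planar surface $S$ with $g+1$ boundary components. The folding map retracts $X$ onto $S$. Every representation of the non-abelian free group $\pi_1(S)$ therefore extends to $\pi$. Let $\alpha$ be a boundary component of $S$, and take the base point on it. Since $\alpha$ does not separate $X$, we can choose $\xi$ with $\xi(\alpha)=1$. The powers of $\alpha$ are central in $\g(S)$.

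\subsection{Elements that detect the rank}

We use the theorem of Amitsur and Levitzki \cite{al}, which Das and Kabiraj \cite{dk} have applied to show that the trace maps on $\g$ have kernels. It states that the standard polynomial
$$
s_{2n}(u_1,\dots,u_{2n})=\sum_{\nu\in\Sigma_{2n}}\operatorname{sgn}(\nu)\,u_{\nu(1)}\cdots u_{\nu(2n)}
$$
vanishes identically on $M_N(\C)$ if and only if $N\le n$.

Let $M\ge2$. Choose an irreducible representation $\rho_M:\pi_1(S)\to U(M)$. Its image spans $M_M(\C)$. As $s_{2M-2}$ is multilinear, there are $u_i\in\pi_1(S)$ such that
$$
f_M:=s_{2M-2}(u_1,\dots,u_{2M-2})\in\C\pi_1(S)
$$
has non-zero image under $\rho_M$. It is killed by every representation of dimension less than $M$. Let $f\mapsto f^\ast$ be the conjugate linear extension of inversion, and set
$$
x_M=|f_Mf_M^\ast|\quad\text{and}\quad y_{M,m}=|f_Mf_M^\ast\alpha^m|.
$$
All monomials of $f_M$ are homologous. So $x_M$ has weight $0$, and $y_{M,m}$ has weight $m[\alpha]$. The traces of these elements vanish identically on $\M_N$ when $N<M$.

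\begin{lemma}
\label{lem:positive}
We have $\tau_M(x_M)>0$, and $\omega_M(y_{M,m},\alpha^{-m})\neq0$ for infinitely many $m>0$.
\end{lemma}

\begin{proof}
For $\rho\in\M_M$, set $E=\rho(f_M)\rho(f_M)^\ast$. This matrix is positive semi-definite, and it is non-zero at the extension of $\rho_M$ to $\pi$. So $\tau_M(x_M)=\int\tr E\,d\mu_M>0$.

Let $\rho(\alpha)=\sum_\lambda\lambda\,\Pi_\lambda$ be the spectral decomposition. The eigenvalues $\lambda$ have absolute value $1$, so that
$$
\lim_{n\to\infty}\frac1n\sum_{m=1}^n\tr\big(E\rho(\alpha)^m\big)\tr\big(\rho(\alpha)^{-m}\big)=\sum_\lambda\tr(E\Pi_\lambda)\tr\Pi_\lambda\ge\tr E.
$$
The terms of this sum are uniformly bounded. By dominated convergence, the averages of the numbers $B_M(y_{M,m},\alpha^{-m})$ converge to a limit that is at least $\tau_M(x_M)$. So infinitely many of these numbers are non-zero. The result follows, as $\omega_M(y_{M,m},\alpha^{-m})=mB_M(y_{M,m},\alpha^{-m})$.
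\end{proof}

\subsection{The cycles}

For $l\ge0$, set
$$
\theta_l=\alpha\wedge\alpha^{-1}\wedge\alpha^2\wedge\alpha^{-2}\wedge\dots\wedge\alpha^l\wedge\alpha^{-l},
$$
with $\theta_0=1$. We have $\omega_1(\alpha^i,\alpha^{-i})=i$, and $\omega_1(\alpha^i,\alpha^k)=0$ when $i+k\neq0$. Consequently, $\omega_1^l(\theta_l)\neq0$.

For each $M\ge2$, use Lemma~\ref{lem:positive} to choose $m=m(M)>l$ such that $\omega_M(y_{M,m},\alpha^{-m})\neq0$. Define chains $z_M$ and cocycles $\phi_N$ of degree $j$ by
$$
\begin{array}{lll}
z_M=x_M\wedge\theta_l, & \phi_N=\tau_N\wedge\omega_1^l & \text{if }j=2l+1,\\[3pt]
z_M=y_{M,m}\wedge\alpha^{-m}\wedge\theta_l,\quad & \phi_N=\omega_N\wedge\omega_1^l\quad & \text{if }j=2l+2.
\end{array}
$$
The factors of $z_M$ commute with one another, so that $z_M$ is a cycle.

Since $M\ge2$, the elements $x_M$ and $y_{M,m}$ lie in the radical of $\omega_1$. Moreover, $\omega_N(y_{M,m},\alpha^i)=0$ when $|i|\le l$, by weights. It follows that, up to a non-zero factor which depends only on $j$,
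$$
\phi_N(z_M)=
\begin{cases}
\tau_N(x_M) & \text{if }j\text{ is odd},\\
\omega_N(y_{M,m},\alpha^{-m}) & \text{if }j\text{ is even}.
\end{cases}
$$
This vanishes when $N<M$ and is non-zero when $N=M$. The classes of $z_2,z_3,\dots$ in $H_j(\g)$ are therefore linearly independent.

\subsection{Completion of the proof}

A surface $X$ of finite type and genus $g\ge2$ is the complement of finitely many points and disks in a closed surface $\overline X$ of the same genus. We may arrange that these miss the planar half $S$ of $\overline X$. The inclusions induce Lie algebra homomorphisms
$$
\g(S)\to\g(X)\to\g(\overline X).
$$
The $z_M$ are cycles of $\g(S)$ whose classes are linearly independent in $H_j(\g(\overline X))$. Their classes in $H_j(\g(X))$ are therefore linearly independent. This proves Theorem~\ref{thm:infinite}.

When $j=2$, both factors of $z_M=y_{M,m}\wedge\alpha^{-m}$ have non-zero weight in $X$. So $z_M$ is a cycle of $\fa$, and $H_2(\fa)$ is infinite dimensional. By Hopf's formula, the second homology of a finitely presented Lie algebra is finite dimensional. This completes the proof of Theorem~\ref{thm:ideals}.
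\qed

\section{Proof of Theorem~\ref{thm:form}}
\label{sec:form}

Give $X$ a hyperbolic metric with geodesic boundary. Each non-trivial element of $\pi=\pi_1(X)$ then has an oriented axis in the hyperbolic plane. For non-trivial $a,b\in\pi$, let $\e(a,b)$ be the sign of the crossing of their axes. Set it equal to $0$ when the axes do not cross transversally.

Regard non-trivial loops $\alpha$ and $\beta$ as conjugacy classes in $\pi$. The crossings of their primitive geodesics correspond to the orbits, under simultaneous conjugation, of pairs $(a,b)\in\alpha\times\beta$ with crossing axes. Each such crossing is counted $m(\alpha)m(\beta)$ times in the bracket, so that
\begin{equation}
\label{eqn:axes}
\{\alpha,\beta\}=m(\alpha)m(\beta)\sum_{(a,b)\in(\alpha\times\beta)/\pi}\e(a,b)\,|ab|.
\end{equation}
This is the description of the bracket used by Chas and Gadgil \cite{cg}. The next lemma uses the classical decomposition of translations into half turns \cite[\S7.38]{beardon}.

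\begin{lemma}
\label{lem:triangle}
If $a,b,c$ are non-trivial and $abc=1$, then $\e(a,b)=\e(b,c)=\e(c,a)$.
\end{lemma}

\begin{proof}
By cyclic symmetry, we may assume that the axes of $a$ and $b$ cross, as otherwise all three numbers are $0$. Let $p$ be the point where they cross. Write $\iota_x$ for the half turn about a point $x$. There are points $q$ and $r$ on the axes of $a$ and $b$, respectively, such that $a=\iota_q\iota_p$ and $b=\iota_p\iota_r$. Then $c=\iota_r\iota_q$. The axes of $a$, $c$ and $b$ thus contain the consecutive oriented sides $pq$, $qr$ and $rp$ of a non-degenerate triangle. The boundary of a triangle turns in the same direction at each vertex. So $\e(a,c)=\e(c,b)=\e(b,a)$, which is equivalent to the assertion.
\end{proof}

The form $(\ ,\ )$ is clearly symmetric and non-degenerate. If $\alpha,\beta,\gamma$ are non-trivial, then (\ref{eqn:axes}) gives
$$
(\{\alpha,\beta\},\gamma)=m(\alpha)m(\beta)m(\gamma)\sum\e(a,b),
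$$
where the sum is over the $\pi$-orbits of triples $(a,b,c)\in\alpha\times\beta\times\gamma$ with $abc=1$. By Lemma~\ref{lem:triangle}, this is unchanged by cyclic permutations of $\alpha,\beta,\gamma$.

If one of the three loops is trivial, then $(\{\alpha,\beta\},\gamma)=0$. Indeed, the trivial loop is central, and it does not occur in (\ref{eqn:axes}), since $ab\neq1$ when the axes of $a$ and $b$ cross. In all cases, therefore,
$$
(\{\alpha,\beta\},\gamma)=(\{\beta,\gamma\},\alpha)=(\alpha,\{\beta,\gamma\}).
$$
This proves Theorem~\ref{thm:form}.
\qed

\begin{thebibliography}{99}

\bibitem{al}
S.~Amitsur, J.~Levitzki: {\em Minimal identities for algebras}, Proc.\ Amer.\ Math.\ Soc.\ 1 (1950), 449--463.

\bibitem{beardon}
A.~Beardon: {\em The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{cg}
M.~Chas, S.~Gadgil: {\em The extended Goldman bracket determines intersection numbers for surfaces and orbifolds}, Algebr.\ Geom.\ Topol.\ 16 (2016), 2813--2838.

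\bibitem{dk}
D.~Das, A.~Kabiraj: {\em Non-injectivity of the trace map for character varieties}, arXiv:2605.18649.

\bibitem{etingof}
P.~Etingof: {\em Casimirs of the Goldman Lie algebra of a closed surface}, Int.\ Math.\ Res.\ Not.\ (2006).

\bibitem{fuks}
D.~Fuks: {\em Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.

\bibitem{goldman:symp}
W.~Goldman: {\em The symplectic nature of fundamental groups of surfaces}, Adv.\ Math.\ 54 (1984), 200--225.

\bibitem{goldman}
W.~Goldman: {\em Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent.\ Math.\ 85 (1986), 263--302.

\bibitem{kabiraj}
A.~Kabiraj: {\em Center of the Goldman Lie algebra}, Algebr.\ Geom.\ Topol.\ 16 (2016), 2839--2849.

\bibitem{kk:log}
N.~Kawazumi, Y.~Kuno: {\em The logarithms of Dehn twists}, Quantum Topol.\ 5 (2014), 347--423.

\bibitem{kk:survey}
N.~Kawazumi, Y.~Kuno: {\em The Goldman--Turaev Lie bialgebra and the Johnson homomorphisms}, Handbook of Teichm\"uller theory, Vol.~V, 97--165, Eur.\ Math.\ Soc., 2016.

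\bibitem{nguyen}
M.~Nguyen: {\em Ideals in the Goldman algebra}, arXiv:1712.04141.

\bibitem{sengupta}
A.~Sengupta: {\em The volume measure for flat connections as limit of the Yang--Mills measure}, J.\ Geom.\ Phys.\ 47 (2003), 398--426.

\bibitem{sergeev}
A.~Sergeev: {\em On rings of supersymmetric polynomials}, J.\ Algebra 517 (2019), 336--364.

\bibitem{tabing}
F.~Tabing: {\em Computations of the structure of the Goldman Lie algebra for the torus}, arXiv:1611.04676.

\bibitem{toda:ideals}
K.~Toda: {\em The ideals of the homological Goldman Lie algebra}, arXiv:1112.1213.

\bibitem{toda:h2}
K.~Toda: {\em The second homology group of the homological Goldman Lie algebra}, arXiv:1207.3286.

\bibitem{witten}
E.~Witten: {\em On quantum gauge theories in two dimensions}, Comm.\ Math.\ Phys.\ 141 (1991), 153--209.

\end{thebibliography}

\end{document}
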